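\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly rectangular meshes for PSLGs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a planar straight line graph with $n$ vertices and $0<\theta\le1$, we construct a conforming quadrilateral mesh with the optimal angle bounds $60^\circ$ and $120^\circ$ that has $O(n^2+n/\theta)$ elements, all but $O(n/\sqrt\theta)$ of which have every angle within $\theta$ of $90^\circ$. Bishop's bounds were $O(n^2/\theta^2)$ and $O(n/\theta^2)$. We prove matching lower bounds for both counts.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

\begin{thm}\label{main}
Let $\Gamma$ be a planar straight line graph (PSLG) with $n$ vertices and let $0<\theta\le1$. Then $\Gamma$ has a conforming quadrilateral mesh in which
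\begin{enumerate}
\item every angle is $\le120^\circ$ and every new angle is $\ge60^\circ$,
\item there are $O(n^2+n/\theta)$ elements,
\item all but $O(n/\sqrt\theta)$ elements have every angle within $\theta$ of $90^\circ$.
\end{enumerate}
The implied constants are absolute.
\end{thm}

A conforming mesh divides the bounded faces of $\Gamma$ into convex quadrilaterals that meet edge to edge, also across the edges of $\Gamma$. As in \cite{Quad}, a mesh satisfying (1) is {\bf nice}; its only angles below $60^\circ$ are undivided angles of $\Gamma$. A quadrilateral as in (3) is {\bf $\theta$-nice}. Angles without a degree sign are in radians.

Bern and Eppstein \cite{BE} meshed polygons by $O(n)$ quadrilaterals with angles at most $120^\circ$, and Bishop \cite{Opt} added the lower bound $60^\circ$. Neither angle can be improved. In \cite{Quad}, Bishop gave a nice mesh of size $O(n^2)$ for any PSLG. The strong form of that theorem, \cite[Theorem 15.1]{Quad}, uses $O(n^2/\theta^2)$ elements, of which $O(n/\theta^2)$ may fail to be $\theta$-nice. We know of no later improvement of either count.

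With a quadratic number of elements, Bishop's theorem therefore gives only a fixed tolerance $\theta$. Theorem \ref{main} lets the tolerance fall to $1/n$ at no cost in size.

\begin{cor}
Every PSLG with $n$ vertices has a nice conforming mesh with $O(n^2)$ elements, all but $O(n^{3/2})$ of which are $(1/n)$-nice.
\end{cor}

The dependence on $\theta$ is now best possible.

\begin{thm}\label{lower}
There is a $c>0$ such that, for $n\ge1/c$ and $0<\theta<c$, some PSLG with at most $n$ vertices has the following properties. Every nice conforming mesh has at least $cn^2$ elements, and at least $c\min(n/\sqrt\theta,n^2)$ of them are not $\theta$-nice. If at most $cn^2$ elements are not $\theta$-nice, then there are at least $cn/\theta$ elements.
\end{thm}

Thus (2) and (3) are simultaneously optimal for $\theta\ge C/n^2$, where $C$ is a large constant. For smaller $\theta$, quadratically many exceptions are unavoidable.

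We start from Bishop's decomposition into thick quadrilaterals and thin trapezoids, and we use his sinks to absorb stray vertices. A vertex on the side of a trapezoid must be propagated across it, and the difficulty is to stop the resulting paths. Bending a path in order to stop it is an idea from \cite{Non}. Steering and merging such paths goes back to the work of Mitchell \cite{Mit} and Tan \cite{Tan} on triangulations without large angles.

The new estimate is that, if each path is merged with an earlier one as soon as this is cheap, then the paths turn through a total angle $O(n)$, \emph{independently of $\theta$}. The proof has three parts:
\newline (1) each trapezoid is given a weight of bounded total mass, spread over the length scales;
\newline (2) a path that turns a lot without collecting weight must be a nearly circular spiral;
\newline (3) a spiral of radius $1$ and pitch $w$ must cross edges that stop short of its center, along a weighted length of at least about $\sqrt w$.
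\newline The square root in the last statement is the source of $\sqrt\theta$.

Section \ref{fans} proves Theorem \ref{lower}. Section \ref{tools} states the results we need from \cite{Quad}. Sections \ref{weights} and \ref{paths} define the weights and the paths, and Sections \ref{bands}--\ref{loads} bound the total angle. Section \ref{channel} meshes a single trapezoid, and Section \ref{proof} assembles the mesh.

\section{Fans}\label{fans}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\alpha=1/(100m)$. Draw segments of length $4^{m+1}$ from the origin at angles $0,\alpha,\dots,m\alpha$, and join consecutive tips to form $m$ triangles. Add vertices at $4,4^2,\dots,4^m$ on the horizontal segment. This fan has $2m+2$ vertices. Fix a nice mesh of it, and call an element bad if it is not $\theta$-nice.

We first use the propagation argument of \cite[Figure 1]{Quad}. Since no angle exceeds $120^\circ$, we can start at $4^i$ and follow mesh edges within $60^\circ$ of the upward direction until we reach the top segment. This path stays in $0.9\cdot4^i<|z|<1.1\cdot4^i$. Hence no element meets two of the circles $|z|=2\cdot4^i$, $1\le i\le m$, and there are at least $m^2$ elements.

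In one triangle, let $U$ be the component containing the origin of the union of the closed bad elements. Suppose it has $x$ elements; $x\ge1$ because the element at the origin is bad. If $x<m$, then $U$ misses the outer side of the triangle. The component of the complement of $U$ along that side has a boundary walk of at most $4x$ edges of $U$ joining the two long sides of the triangle. Each corner along this walk, including the two at its ends, is filled by at most four $\theta$-nice elements. So it is within $4\theta$ of a multiple of $90^\circ$. Adding these angles gives $\alpha\le4\theta(4x+1)$. Every triangle therefore has $\gtrsim\min(m,1/(m\theta))$ bad elements.

Take $m=\lfloor\min(\theta^{-1/2},n/10)\rfloor$ and use at most $n/2$ vertices to form $\simeq n/m$ disjoint fans. They contain $\gtrsim nm$ bad elements.

Add one more fan, with $m=\lfloor n/10\rfloor$. Adjust the radii of its circles slightly, so that they cross mesh edges transversally and avoid the vertices. They meet the triangles in $m^2$ arcs. If at most $m^2/2$ elements are bad, then half of these arcs meet only $\theta$-nice elements. The sides of such an element have the same direction modulo $90^\circ$, up to $2\theta$. So each of these arcs meets at least $\alpha/(2\theta)$ elements, giving $\gtrsim n/\theta$ in all.
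\end{proof}

\section{Propagation, sinks and thin parts}\label{tools}

The {\bf eccentricity} of a quadrilateral is the ratio of its longest side to its shortest. A {\bf propagation segment} joins two opposite sides and divides them in the same ratio. A polygon is a {\bf sink} if, after any even number of vertices is added to its sides, it has a nice mesh with no further boundary vertices. A sink has an even number of vertices.

We use five results from \cite{Quad}, numbered as in the arXiv version.

\begin{itemize}
\item[(B1)] (Lemma 3.1.) If the union of $\Gamma$ and its bounded faces is connected, then $O(n)$ vertices and edges can be added so that every face is a simple polygon, without creating an angle below $60^\circ$.

\item[(B2)] (Lemma 4.2.) A propagation segment cuts a $\theta$-nice quadrilateral into $\theta$-nice quadrilaterals.

\item[(B3)] (Lemma 5.2.) A nice quadrilateral of bounded eccentricity becomes a sink when $O(1)$ suitable vertices are added. If at most $p\ge1$ further points lie on one pair of opposite sides, and at most $q\ge1$ on the other, the mesh needs $O(pq)$ elements.

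\item[(B4)] (Lemma 11.1.) Let $X$ be a finite subset of a circle with gaps at most $120^\circ$, and let $X^k$ be obtained by bisecting every gap $k\ge1$ times. The polygon with vertices $X^k$ has a nice mesh with $O(2^k|X|)$ elements and no other boundary vertices that conforms to the radii ending in $X$.

\item[(B5)] (Theorem 14.1 and the discussion preceding it, based on \cite{Opt}.) Fix $\beta>0$. A simple $k$-gon $P$ with angles at least $90^\circ$ has a nice mesh with $O(k)$ elements of two kinds. Those of the first kind have bounded eccentricity and include all elements at vertices of $P$. Each has at most one side on $P$, except that an element at an angle $\le120^\circ$ has two. The others are $\beta$-nice isosceles trapezoids whose legs are longer than their shorter base. Each base is a side of an element of the first kind. Each leg lies on $P$ or is a leg of another trapezoid.
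\end{itemize}

We call the elements of the first kind {\bf thick}; they are the thick and parabolic quadrilaterals of \cite{Quad}.

The proof uses absolute constants chosen in the following order: $\kappa$ small, $\eps$ small, and a large integer $A$. The parameter $M$, eventually a multiple of $1/\theta$, is large compared with all of them, and $o(1)$ refers to $M\to\infty$. Implied constants may depend on $\kappa,\eps,A$, except those in $O(\eps)$ and where we say otherwise.

Apply (B1) to each component of the region to be meshed. Around each vertex $v$ take a circle much smaller than the distance to the other vertices and the non-incident edges. Let $X$ consist of the points where it meets $\Gamma$, together with points dividing each gap larger than $120^\circ$ into two or three equal gaps between $60^\circ$ and $120^\circ$. The {\bf cap} at $v$ is the part of the polygon with vertices $X^3$ that lies in the region. Its sides inscribed in the circle are its {\bf chords}.

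Removing the caps leaves simple polygons with $O(n)$ vertices in all. Their angles are at least $90^\circ$, and exceed $180^\circ$ except where a chord meets an edge of $\Gamma$. Mesh each polygon by (B5) with $\beta=\kappa^2/2$. At each base of each trapezoid, cut off an isosceles trapezoid whose legs are one eighth of that base. The two end pieces are {\bf buffers}, and the middle piece is a {\bf channel}.

We now have $O(n)$ caps, thick quadrilaterals, buffers and channels. A vertex of any of them is a {\bf corner}. A point lies on the legs of at most two channels, and if it lies on two, these legs are collinear.

\section{Channels and their weights}\label{weights}

For a channel $T$, let $\ell$ be the length of the legs and $\alpha\le\kappa^2$ the angle between them. The {\bf height} $t\in[0,\ell]$ is measured along the legs from the shorter base. If $\alpha>0$, the legs lie on rays from an {\bf apex} $v$, between distances $r_1$ and $r_2=r_1+\ell$. Put
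\[
r=r_1+t,\qquad s=\alpha r,\qquad d=\min(t,\ell-t).
\]
For a rectangle, $s$ is the width and $r=\infty$. In either case $\alpha\le s/d$. The {\bf fibers} of $T$ are the segments from base to base on lines through the apex, or parallel to the legs if $T$ is a rectangle. No two fibers cross, even if they belong to different channels.

The next lemma is a standard packing argument.

\begin{lemma}\label{pack}
The channels of length at least $D$ that meet a given disk of radius $D$ have total angle $O(1)$.
\end{lemma}

\begin{proof}
Such a channel contains a piece of fiber of length $D/2$ that meets the disk. Along the half of it farther from the apex, the width is $\gtrsim\alpha D$. So the channel covers area $\gtrsim\alpha D^2$ in the concentric disk of radius $3D$, and the channels have disjoint interiors.
\end{proof}

Let $\psi(x)=\min(x,1/x)^{1/200}$. For channels $S,T$ with apexes, put
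\[
\rho(S,T)=|v_S-v_T|+r_1(S)+r_1(T).
\]
The {\bf weight} of $T$ is the function $\omega=\omega_T$ on $(0,\infty)$ given by $\omega(x)=\sum a\,\psi(x/q)$, summed over the following masses $a$ and scales $q$.

\begin{itemize}
\item[(W1)] Mass $1$ at $\ell$, at the length of each base and, if $\alpha_T>0$, at $r_1$ and $r_2$.
\item[(W2)] If $\alpha_T>0$, mass $\alpha_S$ at $\rho(S,T)$ for each $S$ with $\rho(S,T)\le\ell_T\le\ell_S$.
\item[(W3)] For each base $b$ of $T$, mass $\alpha_S$ at $\max_{z\in b}|z-v_S|$ for each $S$ with $\operatorname{dist}(S,b)\le M^6|b|\le\ell_S$.
\end{itemize}

Here $S$ ranges over channels with an apex. By Lemma \ref{pack} the total mass is $O(1)$, so
\begin{equation}\label{mass}
\int_0^\infty\omega(x)\,\frac{dx}x\lesssim1,\qquad \sum_{i\in\mathbb Z}\omega(2^i)\lesssim1.
\end{equation}
Also $x\omega(x)$ is increasing, and $\omega(x)\simeq\omega(y)$ when $x\simeq y$.

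A channel is {\bf wide} if $\alpha\ge M^{-1/2}$ and {\bf split} if $M^{-1}<\alpha<M^{-1/2}$. It will be meshed in $J$ columns. For a split channel, let $J$ be the least odd integer $\ge\alpha M$ and put
\[
s^*=r\min\bigl(\alpha,\ \omega(r)/\sqrt M\bigr).
\]
For the other channels put $J=1$ and $s^*=s$. Thus $J\le3\sqrt M$, $s^*\le s$, and both $s$ and $s^*$ are nondecreasing in the height. In Section \ref{channel} we give the middle column width $\gtrsim s^*$. A path can then be shifted by a multiple of $s^*$ while spoiling only $O(1)$ elements.

\section{Drawing the paths}\label{paths}

A {\bf rung} of a channel is a sequence of heights $(t_0,\dots,t_J)$. Its ends are the points at heights $t_0$ and $t_J$ on the two legs. We require each step $|t_j-t_{j-1}|$ to be at most $\kappa s/J$, except that the middle step may be as large as $\kappa\max(s/J,s^*)$. A step is {\bf steep} if it exceeds $s/(JM)$. All these bounds are evaluated at the lower of the two heights. The rungs drawn in a channel will always be totally ordered by coordinatewise $\le$.

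The {\bf end zone} of a base $b$ consists of the heights within $\kappa|b|/4$ of $b$. A rung that starts there is able to reach $b$.

Initially, the rungs drawn are the two bases of every channel. A {\bf free end} is a pair $(p,T)$, where $p$ is a corner or the end of a rung, $p$ lies on a leg of $T$, and no rung of $T$ ends at $p$. Initially there are $O(n)$ free ends.

A {\bf path} is a sequence of rungs, each starting in the neighboring channel at the point where the previous one ends. Its {\bf angle} is the sum of $\alpha$ over its rungs. A {\bf tail} is a path of new rungs, starting at a free end, such that

\begin{itemize}
\item[(T1)] drawing it keeps the rungs ordered and creates no new free end;
\item[(T2)] the points where its consecutive rungs meet are distinct, and are neither corners nor ends of other rungs;
\item[(T3)] it has angle at most $A$ and at most $A\sqrt M$ steep steps, and only its last rung may meet an end zone.
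\end{itemize}

Choose a free end. \emph{If it has a tail, draw one. Otherwise draw the constant rung from it and repeat at the other end of that rung.} Constant rungs drawn by the second rule are called {\bf plain}. After drawing a tail, start again at another free end.

To see that this rule makes sense, suppose a proposed rung touches or passes an existing one. From the first index at which this happens, let it follow the nearest such rung. The altered step lies within a step of one of the two rungs, so it is allowed. The result is a tail with one rung.

Consequently, when no tail exists, the constant rung is strictly separated from all the others and avoids the end zones. Its far end lies on another channel and is neither a corner nor an earlier rung end, since otherwise the rung would itself be a tail. So it replaces one free end by one other. Each tail removes a free end, so there are $O(n)$ paths.

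Let $\Theta$ be the sum of $\alpha$ over all rungs drawn. The next three sections prove:

\begin{thm}\label{angle}
At every stage of the construction, $\Theta=O(n)$.
\end{thm}

\begin{cor}\label{count}
The construction stops, with $O(n)$ rungs in each channel.
\end{cor}

\begin{proof}
The segment joining the ends of a rung is within $O(\kappa)$ of perpendicular to the legs. Along a path of angle at most $1$, these segments therefore point within $1+O(\kappa)<\pi/2$ of the first. Such a path cannot cross the axis of its first channel again. Hence a path of angle $\tau$ has $O(1+\tau)$ rungs in any channel. Now sum over the paths.
\end{proof}

\section{Bands}\label{bands}

Fix a stage of the construction. A {\bf cell} is the part of a channel between two consecutive rungs that are both plain. We realize it as an annular sector about the apex, or as a rectangle. Its width $w$ is the difference of the two heights. The quantities $r,s,s^*,d$ of a cell are taken at its middle height, so $r\ge d\ge w/2$. We call $s$ its length.

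A {\bf band} is a maximal sequence of cells, placed end to end, such that each of its two sides consists of consecutive plain rungs of one path. All its cells have the same width. An {\bf arc} is a sequence of consecutive cells of a band. Its length and angle are the sums of $s$ and of $\alpha$.

The middle curves of the cells form a $C^1$ curve $\gamma$ with curvature at most $2/w$, and the angle of an arc is the total absolute curvature of $\gamma$. Since $\alpha\le\kappa^2$ and cells avoid the end zones, each cell lies in its channel, and its fibers extend at least $d/2$ on both sides of $\gamma$. Moreover,
\begin{equation}\label{sep}
\text{$\gamma$ crosses any fiber orthogonally, at points at least $w$ apart.}
\end{equation}
In particular, $\gamma$ turns by at least $\pi$ between two crossings of one fiber.

The segment at which a band ends contains a corner, a free end, or an endpoint of the plain part of a path; otherwise the band would continue. There are $O(n)$ such points, each on at most four such segments. So there are $O(n)$ bands. Tails and bases have total angle $O(n)$, and every plain rung lies just below a cell, a base or a rung of a tail. Hence
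\begin{equation}\label{theta}
\Theta\le O(n)+\text{the total angle of the bands}.
\end{equation}

A cell is {\bf tight} if its channel is wide and $r<(\frac12+\eps)w$. It is left-tight or right-tight according to the side of $\gamma$ on which the apex lies. A cell is {\bf coarse} if $r\ge(\frac12+\eps)w$ and $s^*>w/\sqrt M$. A cell that is neither tight nor coarse has $s^*\le w/\sqrt M$.

\begin{lemma}\label{steer}
There is a constant $C_1$, independent of $A$ and $M$, with the following property. Suppose an arc has angle at most $A$ and its two sides have no rung in common. Then
\begin{enumerate}
\item its length is at most $C_1Mw$;
\item the sum of $s^*$ over its coarse cells is at most $C_1w$;
\item it can be cut into two parts, in each of which either the left-tight or the right-tight cells have total length at most $C_1w$.
\end{enumerate}
\end{lemma}

\begin{proof}
One side was completely drawn before the other was begun, and at that moment there was no tail. We try to make a tail by steering from the start of the later side, through the cells, toward the earlier side. If we reach that side, we follow it to the end of its rung. So every attempt with at most $A\sqrt M$ steep steps must shift the path by less than $w$.

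In a cell with $r\ge(\frac12+\eps)w$, the distance to the apex is everywhere at least $\eps r$. There we can shift by $\gtrsim s/M$ without steep steps, or by $\gtrsim s^*$ with one steep step. The constants depend only on $\kappa$ and $\eps$. The remaining cells have total length at most $Aw\le Mw$, which proves (1).

Likewise, any set of at most $A\sqrt M$ coarse cells has $\sum s^*\le C_1w$. If $A>C_1$, there must then be fewer than $A\sqrt M$ coarse cells, and (2) follows.

For (3), let $zw$ be the shift made so far. A tight cell with its apex beyond the earlier side lets us increase $z$ by $\kappa\alpha(1-z)/2$. One with its apex beyond the later side lets us increase $z$ by $\kappa\alpha z/2$. Cut the arc where the cells of the first sort reach total angle $1$, if they do. Using them we get $z\gtrsim1$. After that, cells of the second sort with a sufficiently large constant total angle would bring $z$ to $1$. Since tight cells are wide, this takes $O(\sqrt M)$ steep steps, with a constant independent of $A$. So the second sort has bounded angle in the second part. Finally, $s\le\alpha w$ for tight cells.
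\end{proof}

A cell is {\bf conical} if its nearer base is the shorter one and $d\ge r/2$. Otherwise it is {\bf straight}, and then $s\simeq\sigma$, where $\sigma$ is the length of the nearer base. A {\bf hairline} is a straight cell with $M^4\sigma<d\le M^2w$.

For one base, there are $O(M^2)$ hairlines with $d\in[D,2D]$, since each has $w\ge D/M^2$. Each has $s/w\lesssim M^2\sigma/D$. Summing over dyadic $D\gtrsim M^4\sigma$ and over the bases gives
\begin{equation}\label{hair}
\sum_{\text{hairlines}}s/w=O(n).
\end{equation}

A {\bf test arc} is an arc with angle between $\eps^{-3}$ and $\eps^{-3}+1$ such that

\begin{itemize}
\item[(A1)] its length is $O(Mw)$, and $\sum s^*=O(w)$ over its coarse cells;
\item[(A2)] for a suitable orientation, $\sum_E s/\sqrt{wd}\le\eps$, where $E$ consists of its right-tight cells, its hairlines, and its coarse cells with $s^*\ge s/2$.
\end{itemize}

\begin{lemma}\label{tests}
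There is a family of $N$ test arcs, no two sharing a cell, with $\Theta\lesssim N+n$.
\end{lemma}

\begin{proof}
We first obtain (A2) with the bound $\eps/2$, leaving out the hairlines. Consider one band.

Suppose that in every arc of angle at most $A$ the two sides have no rung in common. Cut the band into arcs of angle between $A-1$ and $A$, leaving one remainder. In each, take the part in Lemma \ref{steer}(3) with the larger angle, and cut it into $\simeq A\eps^3$ arcs of the required angle. The cells to be put in $E$ have total length at most $3C_1w$ in this part, and $d\ge w/2$. If $A$ is large, one of these arcs is as required.

Otherwise, let $P$ be the least index difference between two cells of the band such that the left rung of one is the right rung of the other. These cells are adjacent and are crossed in the same direction. Both sides of the band then follow the same path, so the coincidence persists: for every $i$, cell $i+P$ is adjacent to cell $i$, always on the same side. All blocks of $P$ consecutive cells therefore have the same angle, between $\pi$ and $A$, and Lemma \ref{steer} applies to each block.

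Discard $AP$ cells at each end of this band, which loses angle at most $2A^2$. Every remaining cell has $d\ge Aw$, so none is tight. An arc of the required angle is covered by $O(\eps^{-3})$ blocks, which gives (A1). Its sum in (A2) is at most an absolute multiple of $C_1\eps^{-3}/\sqrt A$, which is below $\eps/2$ for large $A$.

In both cases, the angle of the band is $O(1)$ for each arc obtained, plus $O(1)$. By \eqref{hair}, hairlines contribute more than $\eps/2$ in only $O(n)$ of the arcs. Discard those and apply \eqref{theta}.
\end{proof}

\section{Hairpin turns}\label{hairpins}

Steering toward an apex slows down as the apex gets close, so Lemma \ref{steer} does not control tight cells that all turn the same way. Those are handled by the following lemma. Its constants do not depend on $\eps$.

\begin{lemma}\label{pin}
Suppose that, apart from cells of total length $O(\eps)w$, every cell of an arc is left-tight or has $d>3w$. Then the left-tight cells have total angle at most $100$.
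\end{lemma}

\begin{proof}
Scale so that $w=1$. Call a cell open if $d>3$, and call a maximal sequence of other cells a gap. In a gap, let $a$ be the angle of the left-tight cells and $\eta$ the length of the rest. The sum of $\eta$ over all gaps is $O(\eps)$.

Let $\nu$ be the left unit normal of $\gamma$. The curve $\gamma+\nu/2$ has speed at most $2\eps$ on left-tight cells and at most $2$ elsewhere. Across a gap it moves by $O(\eps a+\eta)$, while $\nu$ rotates by $a+O(\eta)$. So $\gamma$ closely follows a circle of radius $1/2$. By \eqref{sep}, $\gamma$ cannot return within $O(\eps)$ of an earlier position and direction and then continue for length $1/10$. Hence $a\le7$.

Consider a gap between two open cells. The two legs bounding it pass within $O(\eps a+\eta)$ of each other, extend at least $2$ in both directions from there, and do not cross. Their directions thus agree modulo $\pi$ up to $O(\eps a+\eta)$. So either $a=O(\eta)$, and we call the gap small, or $a$ is within $O(\eps)$ of $\pi$ or $2\pi$. The value $2\pi$ was excluded above unless the gap is near the end of the arc. Call a gap with $a=\pi+O(\eps)$ a hairpin.

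If the lemma fails, there are hairpins $U_1,U_2,U_3$, in this order and away from the ends of the arc, with only open cells and small gaps between them. Let $x$ be the last point of $\gamma$ in $U_2$. The leg of the next open cell passes through $x$, and is crossed again by $\gamma$ at a point $y$ near the start of $U_2$. This point lies at distance $1+O(\eps)$ to the left of $x$.

Move $x$ forward and $y$ backward along $\gamma$. While $x$ crosses an open cell, $y$ crosses the same channel at a constant distance from $x$, in a cell that is not tight. When $x$ crosses a small gap, the legs before and after it are within $O(\eta)$ of each other, in position and direction, up to distance $3$ from $x$. The curvature of $\gamma$ is bounded. So $y$ also reaches the second leg after length $O(\eta)$, and $|x-y|$ changes by $O(\eta)$.

In this process $y$ covers length only $O(\eps)$ in tight cells. It therefore never gets past $U_1$, and stays in the arc. When $x$ reaches $U_3$, the point $y$ is on the same leg, at distance $1+O(\eps)$ to the left. But $\gamma$ crosses this leg again near the end of $U_3$, within $O(\eps)$ of $y$. This contradicts \eqref{sep}.
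\end{proof}

\section{The load of a test arc}\label{loads}

Define the {\bf load} of a cell by
\[
\lambda=\omega(d)\,K\,\frac sd,\qquad K=\min\Bigl(\sqrt M,\ M^{1/10}\sqrt{d/w}\Bigr).
\]
A cell of a test arc is {\bf active} if it is not tight and not in $E$.

\begin{lemma}\label{load}
The active cells of a test arc have total load $\gtrsim1$.
\end{lemma}

\begin{proof}
We may assume that their total load is at most $1$.

{\bf Step 1: Long cells.}
Call a cell long if it is active and conical, with $d\le M^2w$ and $\ell>M^8w$. We claim that
\begin{equation}\label{short}
\sum s/d=o(1)\quad\text{over the active cells that are not long.}
\end{equation}
By (A1), the cells with $d>M^2w$ contribute $O(1/M)$. Any other cell in the sum either has $\ell\le M^8w$, or is straight with $M^{-4}\le\sigma/d\lesssim M$. In both cases (W1) gives $\omega(d)\gtrsim M^{-1/25}$. Since $K\gtrsim M^{1/10}$, we get $\lambda\gtrsim M^{1/20}s/d$, and \eqref{short} follows.

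{\bf Step 2: Removing the tight cells.}
By Lemma \ref{pack}, the channels containing long cells have total angle $O(1)$. Each contains at most four long cells of the arc with $d\le3w$, and these have $s\le6\alpha w$. So all such cells have total length $O(w)$, with a constant independent of $\eps$. Choose a subarc of angle at least $\eps^{-2}/2$ in which they have length $O(\eps)w$.

By (A2) and \eqref{short}, Lemma \ref{pin} applies to this subarc, so its left-tight cells have length at most $100w$. Choose a further subarc, of angle between $20$ and $21$, in which they have length at most $\eps w$, and add them to $E$.

From now on we work in this subarc. It meets each channel in $O(1)$ cells, and $\sum_Es/\sqrt{wd}=O(\eps)$. Since $\alpha\le s/d\le2s/\sqrt{wd}$, the cells that are not long have total angle $O(\eps)$.

{\bf Step 3: Finding a center.}
Two long cells, in channels $S$ and $T$, have $\rho(S,T)\le M^3w$. Call them far apart if $\rho(S,T)\ge w/M$; we allow $S=T$. In that case, if $\ell_T\le\ell_S$, rule (W2) contributes $\gtrsim\alpha_SM^{-3/200}$ to $\omega_T(d)$. Charging each pair to the cell in the shorter channel gives
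\[
\sum_{\text{far pairs}}\alpha_S\alpha_T\lesssim M^{3/200-1/10}\sum_{\text{active}}\lambda=o(1).
\]
Hence some long cell is far from long cells of total angle only $o(1)$. Put its apex at the origin, and call the long cells that are not far from it {\bf central}. Their apexes and shorter bases lie in $|z|<w/M$. The other cells have total angle $O(\eps)$. Trim the arc so that it begins and ends with central cells.

{\bf Step 4: The arc is nearly circular.}
Let $R=\max|\gamma|$, so $R\ge w/3$. Parametrize $\gamma$ by length, with left normal $\nu$ and signed curvature $\mu$. Put $u=\gamma\cdot\gamma'$ and $h=\gamma\cdot\nu$. Then
\[
u'=1+\mu h,\qquad h'=-\mu u,\qquad u^2+h^2=|\gamma|^2.
\]
On central cells, $|u|\le w/M$ and $|u'|\le|\mu|w/M$. On the other cells, $\int|\mu h|=O(\eps)R$. Integrating $u'$ from end to end shows that the non-central cells have total length $O(\eps)R$. It follows that $|u|=O(\eps)R$ everywhere, and then that $|h|=(1+O(\eps))R$.

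Scale so that $R=1$. Then $\gamma$ follows the unit circle within $O(\eps)$, in position and direction. We may assume it runs counterclockwise. It goes around more than twice and has length $O(1)$. By (A1), $w\gtrsim1/M$.

{\bf Step 5: The pitch of the spiral.}
The constants in this step do not depend on $\eps$. Put $\rho_0=w/\sqrt M$. For $x\in\gamma$, let $F_x$ be the part of the fiber that runs inward from $x$, stopped if it reaches $|z|=\rho_0$. Call $x$ deep if $F_x$ reaches this circle. Deep points have $|u|\le\rho_0$, and all points of central cells are deep.

Central fibers run from $|z|<w/M$ to beyond $|z|=2$, and they meet $\gamma$ with gaps $O(\eps)$. They confine each $F_x$ to a wedge of angle $O(\eps)$ at the origin. So $F_x$ is everywhere within $O(\eps)$ of radial, and $\zeta=1/|z|$ increases along it through an interval whose length we call $\Lambda(x)$. Since $z\cdot\gamma'(x)=u(x)$ on $F_x$, the polar angle there equals a constant plus $\arcsin(u(x)\zeta)$.

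If $y$ follows $x$ at distance $D$ along $\gamma$, we claim that
\begin{equation}\label{comb}
u(x)-u(y)\lesssim D/\Lambda_0,\qquad\Lambda_0=\min(\Lambda(x),\Lambda(y)).
\end{equation}
This is trivial if $D\ge\Lambda_0$ or $u(x)\le u(y)$. Otherwise, the values of $\zeta$ at $x$ and $y$ differ by $O(\eps)D$, so the two fibers share a $\zeta$-interval of length at least $\Lambda_0/2$. At its start, the polar angle of $F_y$ exceeds that of $F_x$ by $\simeq D$. The difference decreases at rate at least $u(x)-u(y)$. It cannot become negative, because fibers do not cross. This proves \eqref{comb}.

Let $H$ be the integral of $\Lambda^{-1/2}$ over the points of $\gamma$ that are not deep, and let $x$ be one of them. Within distance $2H\sqrt{\Lambda(x)}$ after $x$ there is a point $y$ that is deep or has $\Lambda(y)\ge2\Lambda(x)$. Indeed, $\gamma$ ends at a deep point, and otherwise this stretch alone would contribute more than $H$. Deep points have $\Lambda\simeq1/\rho_0\gtrsim\Lambda(x)$. So in either case \eqref{comb} gives $u(x)-u(y)\lesssim H\Lambda(x)^{-1/2}$.

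Repeat until a deep point is reached, and sum the geometric series. Doing the same backward gives
\[
|u(x)|\lesssim\rho_0+H\Lambda(x)^{-1/2},\qquad\text{hence}\qquad\int_\gamma|u|\lesssim\rho_0+H^2.
\]
On the other hand, $\gamma$ crosses some central fiber twice, and $u=(|\gamma|^2/2)'$. By \eqref{sep}, $\int|u|\gtrsim w$. Thus $H\gtrsim\sqrt w$.

For a cell containing a point that is not deep, let $b$ be the inward base of its channel and let $\rho=\max_{z\in b}|z|$. Then $\rho_0\le\rho\lesssim1$ and $d\lesssim1$, and $\Lambda\gtrsim d/\rho$ at the points that are not deep. Therefore
\begin{equation}\label{gsum}
\sum g\gtrsim1,\qquad g=s\sqrt{\frac{\rho}{wd}},
\end{equation}
summed over these cells. The cells in $E$ contribute $O(\eps)$, so \eqref{gsum} holds for the active cells alone.

{\bf Step 6: Comparing with the load.}
Since $1/M\lesssim w\lesssim d\lesssim1$, we have $\sqrt{d/w}\lesssim Kd^{1/200}$. Hence
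\begin{equation}\label{gbound}
g\lesssim K\,\frac sd\,(d\rho)^{1/200}\lesssim K\,\frac sd\,\psi(d/q)
\end{equation}
whenever $\rho\lesssim q\lesssim1$ or $d\le q\lesssim1$.

The channels containing central cells have total angle $\gtrsim1$. Choose a median length $\ell^*$, so that those with $\ell\ge\ell^*$ and those with $\ell\le\ell^*$ each have total angle $\gtrsim1$. Fix a large constant $C_2$, and consider an active cell in \eqref{gsum}, lying in the channel $T$.

If $\ell_T\le C_2$, then (W1) and \eqref{gbound} with $q=\ell_T$ give $g\lesssim\lambda$. So assume $\ell_T>C_2$. Then $b$ is the nearer base.

Suppose the cell is straight. It is not a hairline, so $M^{-4}w\lesssim|b|\lesssim Mw$. Every central channel $S$ then occurs in (W3) for $b$, at a scale $\simeq\rho$. Again \eqref{gbound} gives $g\lesssim\lambda$.

Suppose the cell is conical. Then $s/d\simeq\alpha_T$, and $\rho\lesssim\rho(S,T)\le C_2$ for every central $S$. If $\ell_T\le\ell^*$, the central channels of length at least $\ell^*$ occur in (W2) for $T$, and $g\lesssim\lambda$ once more.

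It remains to bound the sum $G$ of $g$ over the conical cells with $\ell_T>\ell^*$. Take a central cell in a channel $S$ with $\ell_S\le\ell^*$. It has $d\simeq1$ and $K\gtrsim w^{-1/2}$. Each remaining $T$ occurs in (W2) for $S$, and occurs $O(1)$ times in the arc. So the load $\lambda_S$ of this central cell satisfies
\[
\alpha_SG\lesssim\alpha_Sw^{-1/2}\sum_T\alpha_T\,\rho(S,T)^{1/200}\lesssim\lambda_S.
\]
Summing over these central cells bounds $G$ by a multiple of the total load. The lemma now follows from \eqref{gsum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angle}]
We bound the load of an active cell from above. If $s^*\ge s/2$, the cell is not coarse. Then $s\le2w/\sqrt M$ and $\lambda\le2\omega(d)w/d$.

If $s^*<s/2$, the channel is split, $s^*=r\omega(r)/\sqrt M$, and $\omega(r)<1/2$. By (W1) we have $2r_1<r<r_2/2$, so $d\simeq r$ and
\[
\lambda\lesssim\omega(d)\,\alpha\,M^{1/10}\sqrt{d/w}.
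\]
If $d/w\le M^{1/4}$, this is $\lesssim\omega(d)w/d$, because $\alpha<M^{-1/2}$. If $d/w>M^{1/4}$, it is
\[
\lesssim M^{-1/40}\,\alpha\sqrt M\,s^*/w.
\]
The last expression is at most $M^{-1/40}s^*/w$ for a coarse cell, and at most $M^{-1/40}\alpha$ for any other. By (A1), these terms add up to $o(1)$ over a test arc.

Lemma \ref{load} now shows that $\sum\omega(d)w/d\gtrsim1$ over the cells of every test arc. The cells in one channel occupy disjoint intervals of heights. So by \eqref{mass}, the same sum over all cells of one channel is $O(1)$. Hence $N=O(n)$ in Lemma \ref{tests}, and $\Theta=O(n)$.
\end{proof}

\section{Meshing a channel}\label{channel}

In this section we double all the bounds on steps, including the threshold for steepness, to allow for a small perturbation later.

\begin{lemma}\label{grid}
Suppose a channel has $k$ rungs, including its bases, that are strictly ordered in every coordinate. Suppose there are $x$ steep steps, and $y$ rungs that meet the end zones. Then the channel has a mesh of $J$ columns of $k-1$ quadrilaterals, whose vertices on the legs are the ends of the rungs. Every edge is within $2^\circ$ of parallel or perpendicular to the axis. All but $O(x+\sqrt M(y+\alpha k))$ elements are $O(1/M)$-nice.
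\end{lemma}

\begin{proof}
If $J=1$, join the two ends of each rung. When $\alpha\le1/M$, only the elements next to a steep step are exceptional. When the channel is wide, $k\le\sqrt M\alpha k$.

Now let the channel be split, with apex $0$ and $J=2m-1$. Let $e_{-m},\dots,e_{-1},e_1,\dots,e_m$ be equally spaced unit vectors, with $e_{\pm m}$ along the legs. Their angular spacing $\beta=\alpha/J$ lies between $1/(3M)$ and $1/M$. We widen the middle column by translating the rays near it sideways. For $i\in\mathbb Z$ put
\[
a_i=\min\bigl(\alpha,\ \omega(2^i)/\sqrt M\bigr),\qquad m_i=\min(m,\lfloor a_iM\rfloor).
\]
By \eqref{mass}, $\sum m_i\lesssim\sqrt M$. Let $I_i\subset[2^{i-1},2^i]$ be an interval of length $10a_i2^i$, to be chosen below. Let $\chi_i$ be the continuous function that is $0$ before $I_i$, linear on $I_i$, and $1$ after it. For $1\le j\le m$ put
\[
P_j(r)=re_j+\sum_{i:\,m_i>j}\chi_i(r)\,2^{i-3}(e_{m_i}-e_j),
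\]
and define $P_{-j}$ by reflection in the axis. The curves $P_{\pm m}$ run along the legs. We have $P_j'=e_j$ except on the intervals $I_i$ with $m_i>|j|$, where $|P_j'-e_j|\le1/80$.

For $1\le j<m$,
\[
P_{j+1}(r)-P_j(r)=\Bigl(r-\sum_{i:\,m_i>j}\chi_i(r)2^{i-3}\Bigr)(e_{j+1}-e_j),
\]
and the coefficient lies between $r/2$ and $r$. So these columns have width $\gtrsim s/J$. The vector $P_1(r)-P_{-1}(r)$ is perpendicular to the axis. If $2^i\le r<2^{i+1}$, its length is $\gtrsim r\beta(1+m_i)\gtrsim\max(s/J,s^*)$. These constants do not depend on $\kappa$.

At each base $b$, the endpoints of the curves miss $b$ by $O(\alpha|b|)$ in the direction of the axis. The errors of neighboring curves differ by $O(\alpha)$ times their distance, and those of $P_{\pm1}$ are equal. Subtract the errors, with a coefficient that decreases linearly from $1$ to $0$ across the end zone. This changes directions by $O(\alpha/\kappa)=O(\kappa)$, and only in the end zones.

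Place the $J+1$ heights of each rung on the $J+1$ curves, in order. Join consecutive points of each rung, and consecutive points on each curve, by segments. The lower bounds on the widths show that segments of the first sort are within $O(\kappa)$ of perpendicular to the axis. Those of the second sort are within $1^\circ+O(\kappa)$ of parallel to it. The resulting quadrilaterals are convex and consistently oriented, and the outer edges go once around the channel. Hence they tile it.

An element is $O(1/M)$-nice unless it borders a steep step, has a vertex in an end zone, or has a side on some $P_j$ whose range of radii meets an $I_i$ with $m_i>|j|$. The first two cases account for $O(x+Jy)$ elements. There are $\gtrsim1/a_i$ disjoint positions for $I_i$, and each curve carries $k-1$ edges. So some position meets $O(m_i(1+a_ik))$ of the relevant edges. With these choices, the third case accounts for $O(\sqrt M(1+\alpha k))$ elements. Since $y\ge2$, the lemma follows.
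\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

Take $M=C/\theta$, where $C$ is a large absolute constant. We build a dissection into nice quadrilaterals, some of which are designated to become sinks. The others are called {\bf ordinary}. The thick quadrilaterals and the buffers are all designated.

\medskip
{\bf Step 1: Doubling the rungs.}
Draw the paths of Section \ref{paths}, so that no free end remains. Call a rung end {\bf special} if it is at a corner, or if two rungs of the same channel end there. Such a point is a corner or the last point of a path. So only $O(n)$ rung ends are special.

Take $\delta>0$ very small. For each point $p$ where rungs end, let $I_p$ be the segment of length $2\delta$ centered at $p$ on the line of the leg. Replace every rung by two copies. Perturb the heights by $O(\delta)$ so that they become strictly ordered, keeping the outer copies of the bases fixed. In each channel, arrange that the ends formerly at $p$ lie in the intersection of $I_p$ with the leg and include both endpoints of that intersection. Then apply Lemma \ref{grid}.

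\medskip
{\bf Step 2: Sinks at the special points.}
Inside each channel, draw a line parallel to each leg at distance $\delta$. This cuts off a thin column and introduces no new directions. At each special point $p$, merge the elements of the thin column along $I_p$ into one quadrilateral, and designate it. It is nice and has bounded eccentricity.

At a point $p$ that is not special, the meshes of the channels containing $p$ match. At a special point, any unmatched vertices lie on designated quadrilaterals. So no ordinary quadrilateral has a vertex in the interior of a side.

\medskip
{\bf Step 3: The outer parts of the caps.}
Scale a cap to have radius $4$. Each chord subtends at most $15^\circ$. In its sector, draw the parallel chords at radii $1$ and $1+\delta'$, where $\delta'$ is very small and is the same throughout the cap. Divide the strip between them into a square centered on the axis and two side pieces, and designate the square.

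The outer chord meets a thick quadrilateral at each end. By adding points to the side of one of them, we may assume that the chord has at least two interior vertices. Join its interior vertices, in order, to distinct points on the outer side of the square, sending the first and last to its corners. These segments are within $11^\circ$ of the axis. So we obtain $O(n)$ nice ordinary quadrilaterals, and they match across the sectors.

\medskip
{\bf Step 4: Propagating the sink vertices.}
Use (B3) to make every designated quadrilateral a sink, adding $O(1)$ vertices to each. Consider a maximal strip of ordinary quadrilaterals joined along opposite sides. New vertices can appear only on its two end sides. Each of these lies on at most one sink, so the strip receives $O(1)$ of them. Propagate them to its other end, which lies on a sink, on an inner chord of a cap, or on the boundary of the region.

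Each ordinary quadrilateral is cut into $O(1)$ pieces, and by (B2) they keep its angle bounds. Only $O(n)$ points are added to the sinks.

Next, cut every ordinary quadrilateral into four by joining the midpoints of opposite sides, and bisect every edge on the boundary of a sink. Every sink now has an even number of extra vertices.

\medskip
{\bf Step 5: The centers of the caps.}
Each chord at radius $1$ now consists of a bounded, even number of edges. Add pairs of points to the inner sides of the squares until every such chord has $2^k$ edges, for one constant $k$. Apply (B4) to $X^{3+k}$ on the circle of radius $1/4$, keeping the sectors that lie in the region.

Join the boundary vertices of this mesh, in order, to the vertices on the chords at radius $1$. The joining segments are within $13^\circ$ of the axis of their sector, and the other sides are within $7.5^\circ$ of perpendicular to it. So the new quadrilaterals are nice. This step uses $O(n)$ elements.

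\medskip
{\bf Step 6: Filling the sinks.}
Mesh every sink by (B3). The result is a nice conforming mesh of $\Gamma$, which proves (1).

\medskip
We now count the elements in the sinks and in the channels. Outside the sinks, the caps contribute $O(n)$.

{\bf Sinks.}
A base of a buffer carries $O(J)=O(\sqrt M)$ points. All other sides of sinks carry $O(n)$ points in total, since these come from corners, ends of paths, special rung ends and Steps 3--5.

Every sink other than a buffer has a pair of opposite sides that carry $O(1)$ points. For the sinks of Steps 2 and 3, these are the two sides that cross the thin column or strip. A thick quadrilateral has at most one side on an edge of the refined graph $\Gamma$, and each of its other sides meets a single sink or $O(1)$ quadrilaterals from Step 3. By (B3), the buffers contain $O(n\sqrt M)$ elements, and the other sinks contain $O(n)$.

{\bf Channels.}
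Let $k_T$ be the number of rungs in $T$. By Theorem \ref{angle} and Corollary \ref{count}, the number of ordinary elements in the channels is
\[
\lesssim\sum_T(1+M\alpha_T)k_T\lesssim n^2+M\Theta\lesssim n^2+nM.
\]
By (T3), there are $O(n\sqrt M)$ steep steps, and $O(n)$ rungs meet an end zone. Lemma \ref{grid} shows that all but
\[
O(n\sqrt M+\Theta\sqrt M)=O(n\sqrt M)
\]
of these elements are $O(1/M)$-nice, and hence $\theta$-nice if $C$ is large. Since $M=C/\theta$, this proves (2) and (3). \qed

\medskip
For triangulations with all angles at most $90^\circ+\theta$, Bishop \cite{Non} proved the bound $O(n^2/\theta^2)$. Our argument does not carry over directly, because it relies on elements that are allowed to violate the tolerance. Can the dependence on $\theta$ be removed from the quadratic term there as well?

\end{document}
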